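\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathscr H}
\newcommand{\Hfin}{\mathscr H_{\rm fin}}
\newcommand{\DD}{\mathscr D}
\newcommand{\WW}{\mathscr W}
\newcommand{\NN}{\mathcal N}
\newcommand{\EE}{\mathcal E}
\newcommand{\Hreg}{H_{\rm reg}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\sprod}[2]{\langle #1,#2\rangle}
\newcommand{\wick}[1]{{:}\,#1\,{:}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{On the domain of the Yukawa Hamiltonian\\ in two space-time dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Hamiltonian of the two-dimensional Yukawa model is defined as a limit of cutoff operators, after infinite renormalizations of the energy and of the boson mass. We determine its domain and its action, for every value of the coupling constant, in the case where space is a circle. A vector belongs to the domain if and only if it satisfies an interior-boundary condition and a second, independent condition that is caused by vacuum polarization. Every non-zero vector in the form domain has infinite kinetic energy. This answers, for a local relativistic field theory, the two questions that Nelson asked about his non-relativistic model.
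\end{abstract}

\section{Introduction}

The Yukawa model describes a Dirac field $\psi$ of nucleons and antinucleons that is locally coupled to a meson field $\phi$. In two space-time dimensions, with space a circle, its Hamiltonian is formally given by
\begin{equation}\label{formal}
H_0+\lambda\int_0^{2\pi}\phi(x)\,\wick{\psi^*(x)\Gamma\psi(x)}\,dx .
\end{equation}
Here $H_0=H_b+H_f$ is the kinetic energy of the massive bosons and fermions, and $\Gamma$ is the matrix of the scalar or pseudoscalar coupling. The integral is not an operator in the Fock space $\HH$. One therefore cuts off the momenta at $\Lambda$ and adds the two counterterms of second order perturbation theory: a constant, and a logarithmically divergent multiple of
\[
Q=\int_0^{2\pi}\wick{\phi(x)^2}\,dx .
\]
The resulting operators $H_\Lambda$ converge in the norm-resolvent sense to a self-adjoint operator $H$. On the line with a space cutoff this is a theorem of Glimm and Jaffe \cite{GJ}, which builds on work of Glimm \cite{Glimm}.

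A limit of resolvents says little about the vectors to which $H$ applies, or about what it does to them. Nelson met this difficulty in his simplified version of \eqref{formal}, where the nucleons are non-relativistic and no pairs are created. He asked for a direct description of the renormalized operator, and whether its domain meets $D(H_0^{1/2})$ only in zero \cite{Nelson}. For his model, the second question was answered by Griesemer and W\"unsch \cite{GW} and the first by Lampart and Schmidt \cite{LS}.

In this paper we answer both questions for the Yukawa model itself, for every $\lambda\neq0$. Let $N$ be the number of bosons, and let $A^*$ consist of those terms of the interaction in which the fermion of larger momentum is created. We prove that
\begin{equation}\label{intro-domain}
D(H)=\big\{\Psi\in\HH\ \big|\ (H_0+A^*)\Psi\in\HH\ \text{ and }\ \log(N+2)\,Q\Psi\in\HH\big\}.
\end{equation}
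No limit and no auxiliary parameter enters these conditions, and the second one cannot be omitted. On this domain $H$ acts by the renormalized expression \eqref{formal}, summed component by component. For the form domain we obtain
\begin{gather}
D(|H|^{1/2})\subset\bigcap_{0\le s<1/2}D(H_0^s),\label{intro-incl}\\
D(|H|^{1/2})\cap D(H_b^{1/2})=D(|H|^{1/2})\cap D(H_f^{1/2})=\{0\}.\label{intro-triv}
\end{gather}
In particular $D(H)\cap D(H_0^{1/2})=\{0\}$.

The first condition in \eqref{intro-domain} is an interior-boundary condition in the sense of Teufel and Tumulka \cite{TT}: the singularities of $H_0\Psi$ and $A^*\Psi$ must cancel. The second one has no counterpart in the Nelson model, and it has a simple heuristic explanation. A large classical field $\phi$ polarizes the Dirac sea at an energy cost of order $\phi^2\log\phi^2$, and in a state with $N$ bosons $\phi^2$ can be as large as $N$. This term is larger than the free energy. Hence $H$ is not a small perturbation of a dressed free Hamiltonian, however weak the coupling. We deal with this by dressing only the fermions of momentum above $N\log N$. The remaining ones are treated non-perturbatively, together with their share of the mass counterterm.

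Explicit domains were previously known for models with a conserved number of sources \cite{LS,Schmidt,Lampart}. Alvarez and M{\o}ller \cite{AM} renormalized a toy model without conserved particle number, which needs no mass counterterm. For the Yukawa model there are estimates of fractional energy operators in terms of $H$ \cite{GJ,Dimock}, and similar estimates exist for supersymmetric models on the circle \cite{JL}, but we are not aware of a description of the domain. We borrow the factorization $(1-G)^*H_0(1-G)+T$ from \cite{LS}, and an inequality for one-particle density matrices from \cite{BBHS}. Momentum cutoffs that grow with the particle number go back to \cite{Glimm,GJ}. The proofs below are self-contained and include the existence of $H$. The model on the line with a space cutoff is not treated.

Section~\ref{sec:model} introduces the model and the dressing transform. Section~\ref{sec:reg} deals with the undressed part of the Hamiltonian, and Section~\ref{sec:T} with the cancellation of the divergences. Our main results are Theorem~\ref{thm:domain}, which establishes \eqref{intro-domain}, and Theorem~\ref{thm:regularity}, which establishes \eqref{intro-incl} and \eqref{intro-triv}. Bounds on creation and annihilation operators are collected in Appendix~\ref{app}.

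\section{Hamiltonian with cutoff and dressing transform}\label{sec:model}

The circle has length $2\pi$; other lengths are obtained by scaling. Let $m,m_f>0$, $g=\lambda/\sqrt{2\pi}\ne0$, $\mu_k=\sqrt{k^2+m^2}$ and $\omega_p=\sqrt{p^2+m_f^2}$. The Fock space $\HH$ carries boson annihilation operators $a_k$, $k\in\Z$, and fermion annihilation operators $b_\alpha$, $\alpha=(p,\pm)$, $p\in\Z$. We write $p_\alpha=p$, $|\alpha|=|p|$, $\omega_\alpha=\omega_p$, and
\[
H_b=\sum_k\mu_ka_k^*a_k,\qquad H_f=\sum_\alpha\omega_\alpha b_\alpha^*b_\alpha,\qquad K=H_0+1,\qquad \NN=N+2 .
\]
Let $P_n$, $n\ge2$, be the projection onto the sector $\NN=n$. Let $\Hfin$ be the linear span of the occupation number basis. A formal series in this basis is said to belong to $\HH$ if it is square summable.

The fields are $\phi(x)=(2\pi)^{-1/2}\sum_k\phi_ke^{ikx}$ and $\psi(x)=(2\pi)^{-1/2}\sum_\alpha\psi_\alpha u_\alpha e^{ip_\alpha x}$, where
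\[
\phi_k=(2\mu_k)^{-1/2}(a_k+a_{-k}^*),\qquad \psi_{(p,+)}=b_{(p,+)},\qquad \psi_{(p,-)}=b_{(p,-)}^*,
\]
and $u_{(p,\pm)}$ is a normalized eigenvector of $p\sigma_3+m_f\sigma_1$ with eigenvalue $\pm\omega_p$. The operators $\phi_k=\phi_{-k}^*$ commute with each other. We allow $\Gamma=\sigma_1\cos\vartheta+\sigma_2\sin\vartheta$ with any real $\vartheta$. The matrix elements $\Gamma_{\alpha\beta}=\sprod{u_\alpha}{\Gamma u_\beta}$ satisfy
\begin{equation}\label{Gamma}
\sum_\pm|\Gamma_{\alpha,(q,\pm)}|^2=1,\qquad |\Gamma_{\alpha\alpha}|\le\frac{m_f}{\omega_\alpha},\qquad
|\Gamma_{(p,+),(q,-)}|^2=\frac12+\frac{pq-m_f^2\cos2\vartheta}{2\omega_p\omega_q}.
\end{equation}

For an integer cutoff $\Lambda$ we define
\[
H_\Lambda=H_0+V_\Lambda+c_\Lambda Q_{2\Lambda}+\EE_\Lambda,\qquad
V_\Lambda=\sum_{|\alpha|,|\beta|\le\Lambda}v_{\alpha\beta}\,\wick{\psi_\alpha^*\psi_\beta},\qquad v_{\alpha\beta}=g\Gamma_{\alpha\beta}\phi_{p_\alpha-p_\beta}.
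\]
Here
\[
X_r=\sum_{|k|\le r}\phi_k^*\phi_k,\qquad Q_r=\wick{X_r},\qquad c_r=g^2\sum_{|p|\le r}\frac1{2\omega_p}=g^2\log r+O(1),
\]
and $\EE_\Lambda$ is minus the second order vacuum energy:
\begin{equation}\label{Fk}
\EE_\Lambda=\sum_{|k|\le2\Lambda}\frac{F_k(\mu_k)}{2\mu_k},\qquad
F_k(z)=g^2\sum_{\substack{p-q=k\\ |p|,|q|\le\Lambda}}\frac{|\Gamma_{(p,+),(q,-)}|^2}{z+\omega_p+\omega_q}.
\end{equation}
The operator $Q=Q_\infty$ is bounded on each sector (Lemma~\ref{lm:field}), so $Q\Psi$ is defined sector by sector for every $\Psi\in\HH$.

We next split the interaction. Fix a total order $\prec$ of the fermion modes such that $|\beta|<|\alpha|$ implies $\beta\prec\alpha$, and let
\[
B_\alpha=\sum_{\beta\prec\alpha}v_{\alpha\beta}\psi_\beta\quad\text{if }\alpha=(p,+),\qquad
B_\alpha=-\sum_{\beta\prec\alpha}v_{\beta\alpha}\psi_\beta^*\quad\text{if }\alpha=(p,-).
\]
For a set $S$ of fermion modes let
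\[
A_S^*=\sum_{\alpha\in S}b_\alpha^*B_\alpha,\qquad A_S=\sum_{\alpha\in S}B_\alpha^*b_\alpha .
\]
We write $A_r$ if $S=\{|\alpha|\le r\}$, $A_{r,s}$ if $S=\{r<|\alpha|\le s\}$, and $A=A_\infty$. Then
\[
V_\Lambda=A_\Lambda^*+A_\Lambda+V_\Lambda^d,\qquad V^d_\Lambda=\sum_{|\alpha|\le\Lambda}v_{\alpha\alpha}\wick{\psi_\alpha^*\psi_\alpha}.
\]
Since $A$ maps $\Hfin$ into itself, the equation $\sprod{Z}{A^*\Psi}=\sprod{AZ}{\Psi}$ defines $A^*\Psi$ as a formal series for every $\Psi\in\HH$. This explains the notation in \eqref{intro-domain}.

Let $L$ be a large integer, to be fixed in Lemma~\ref{lm:G}, and let $L\le\Lambda\le\infty$. We set
\[
\rho_n=\lceil Ln\log n\rceil,\qquad r_n=\min\{\rho_n,\Lambda\},\qquad
A_<^*=\sum_nA_{r_n}^*P_n,\qquad A_>^*=\sum_nA^*_{r_n,\Lambda}P_n .
\]
The dressing transform is $1-G$, and $M$ is the share of the mass counterterm that belongs to $A_<$:
\[
G=-K^{-1}A_>^*,\qquad M=\tfrac12\big(c_{r_\NN}Q_{2\Lambda}+Q_{2\Lambda}c_{r_\NN}\big).
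\]
Constants, including those hidden in $\lesssim$ and $O(\cdot)$, may depend on $g$, the masses and $L$, but never on $\Lambda$. The above operators change $N$ by at most two, so bounds on single sectors can be summed. If $|n'-n|\lesssim\sqrt n$, then
\begin{equation}\label{slow-r}
|r_{n'}-r_n|\lesssim|n'-n|\log n,\qquad |c_{r_{n'}}-c_{r_n}|\lesssim|n'-n|/n,
\end{equation}
and any momentum between two different values $r_n$ and $r_{n'}$ is of order $n\log n$.

A positive function $w$ of the occupation numbers will be called \emph{slowly varying} if it changes by at most a factor $100$ under each monomial of the interaction. Examples are $\NN^s$ with $0\le s\le3$, and
\[
W=\NN+\sum_\alpha e_\alpha(\NN)b_\alpha^*b_\alpha,\qquad e_\alpha(n)=\min\{\omega_\alpha,\ n,\ n^5\omega_\alpha^{-2}\}.
\]
Indeed, a monomial changes $\NN$ by a factor at most $3/2$ and alters two fermion occupation numbers, so it changes $W$ by a factor at most $3(3/2)^5$. The functions $(1+\tau\NN)^{-3}W$, $\tau\geq0$, are therefore slowly varying as well. Note that $\NN\le W\lesssim K$ and $\|WP_n\|\lesssim n^3$. We use the spaces
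\begin{align*}
\WW&=\{\Psi\in D(W)\mid M\Psi\in\HH\},& \|\Psi\|_\WW&=\|W\Psi\|+\|M\Psi\|,\\
\DD&=\{\Phi\in D(K)\mid M\Phi\in\HH\},& \|\Phi\|_\DD&=\|K\Phi\|+\|M\Phi\|.
\end{align*}
The space $\Hfin$ is dense in both. To see this, cut off with a smooth function of $\NN/n$, whose commutator with $M$ is $O(\log n)$ and lives where $\NN\approx n$, and then cut off in $H_0$.

\begin{lemma}\label{lm:G}
For $L$ large enough the following holds.
\begin{itemize}
\item[(a)] $\|K^sGP_n\|\lesssim n^{1/2}\rho_n^{s-1/2}$ for each $s\in[0,1/2)$.
\item[(b)] $\|wG\Psi\|\le\frac12\|w\Psi\|$ for every slowly varying $w$.
\item[(c)] $1-G$ has a bounded inverse on $\HH$ and on $\WW$, and for every $\eps>0$,
\[
\|G\Psi\|_\WW+\|\NN^{3/4}K^{1/4}G\Psi\|\le\eps\|\Psi\|_\WW+C_\eps\|\Psi\|.
\]
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma~\ref{lm:A}(c), $\|K^sGP_n\|^2\le C(n+\log\rho_n)\rho_n^{2s-1}$ with $C$ independent of $L$. This proves (a). It also shows that $\delta_n:=\sup_{n'\ge n}\|GP_{n'}\|$ tends to zero as $n\to\infty$, and that $\delta_2\to0$ as $L\to\infty$, both uniformly in $\Lambda$.

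If $w$ is slowly varying, then $G$ connects the spectral subspaces $2^i\le w<2^{i+1}$ only when their indices differ by at most $7$. Splitting $G$ into the corresponding block diagonals, we find
\begin{equation}\label{band}
\|wG\one(\NN\ge n)\Psi\|\le C\delta_n\|w\Psi\|
\end{equation}
with an absolute constant $C$. This proves (b).

For (c) we show that
\begin{equation}\label{MG}
\|[M,G]P_n\|\lesssim n^{4/5}.
\end{equation}
Let $t=\min\{2\Lambda,\lceil\sqrt n\rceil\}$. On the sectors within distance two of $n$, Lemma~\ref{lm:field}, Lemma~\ref{lm:A}(c) and \eqref{slow-r} give
\[
M=c_{r_n}X_t+O(n^{3/4}\log n),\qquad G=-K^{-1}A^*_{r_n,\Lambda}+O(n^{-1/2}).
\]
The error terms contribute $O(n^{3/4}\log n)$ to the commutator. Since $X_t$ commutes with each $b_\alpha^*B_\alpha$,
\[
[X_t,K^{-1}A^*_{r_n,\Lambda}]P_n=K^{-1}[K,X_t]K^{-1}A^*_{r_n,\Lambda}P_n=O(n^{-1}\cdot nt^{1/2}),
\]
and \eqref{MG} follows.

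Thus $\|MG\Psi\|\le\frac12\|M\Psi\|+C\|W\Psi\|$. Together with (b), this makes $G$ a strict contraction for the norm $\|M\Psi\|+4C\|W\Psi\|$, so $1-G$ is invertible on $\WW$. The inequality in (c) follows from (a), \eqref{band} and \eqref{MG}, because $\delta_n\to0$ and because $W$, $M$ and $K^{1/4}G$ are bounded on each sector.
\end{proof}

From now on $L$ is fixed such that Lemma~\ref{lm:G} holds and $L\ge r_0$, with $r_0$ from Lemma~\ref{lm:J} below. Then $r_n\geq r_0$ for all $n$. Expanding the product, we find on $\Hfin$, for $\Lambda<\infty$, that
\begin{gather}
H_\Lambda+1=(1-G)^*K(1-G)+A_<+A_<^*+M+T,\label{factor}\\
T:=V^d_\Lambda+c_\Lambda Q_{2\Lambda}+\EE_\Lambda-M-A_>K^{-1}A_>^* .\label{defT}
\end{gather}

\section{The regular part of the Hamiltonian}\label{sec:reg}

In this section we study
\[
\Hreg=K+A_<+A_<^*+M .
\]
When $\NN$ varies little, it is close to an operator with a fixed cutoff,
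\[
J_r=K+A_r+A_r^*+c_rX_{2r}.
\]
The next lemma shows that a fixed fraction of the mass counterterm survives in $J_r$.

\begin{lemma}\label{lm:J}
There is an $r_0$, depending only on $g$ and the masses, such that for all integers $r\ge r_0$,
\begin{equation}\label{J-form}
J_r\ge\tfrac18K+\tfrac18g^2(\log r)X_{2r}-Cr^{1/2}.
\end{equation}
Moreover, for all $Z\in D(K)$ with a bounded number of bosons,
\begin{equation}\label{J-op}
\|c_rX_{2r}Z\|\lesssim\|J_rZ\|+(r\log r)^{1/2}\|Z\|.
\end{equation}
\end{lemma}

\begin{proof}
Let $e_\alpha=e_{p_\alpha}=\frac78\max\{\omega_\alpha,r^{1/4}\}$. Each fermion mode is occupied at most once, so $\sum_{|\alpha|\le r}e_\alpha b_\alpha^*b_\alpha\le\frac78H_f+Cr^{1/2}$. By Lemma~\ref{lm:dirac}, by \eqref{Gamma}, and since $(x+y)^{-1}\le\frac14(x^{-1}+y^{-1})$,
\[
\sum_{|\alpha|\le r}e_\alpha b_\alpha^*b_\alpha+A_r+A_r^*
\ge-g^2\sum_{|p|,|q|\le r}\frac{\phi_{p-q}^*\phi_{p-q}}{e_p+e_q}
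\ge-g^2X_{2r}\sum_{|p|\le r}\frac1{2e_p}.
\]
The last sum equals $\frac67\log r+O(1)$, whereas $c_r=g^2\log r+O(1)$. This proves \eqref{J-form}.

Write $X=X_{2r}$. The fields $\phi_k$ commute with $J_r-K$, and $[\phi_k^*,[K,\phi_k]]=1$. Hence
\[
\sum_{|k|\le2r}\sprod{\phi_kZ}{J_r\phi_kZ}=\operatorname{Re}\sprod{XZ}{J_rZ}+\tfrac12(4r+1)\|Z\|^2 .
\]
Applying \eqref{J-form} on the left gives
\[
\tfrac18g^2\log r\,\|XZ\|^2\le\|XZ\|\big(\|J_rZ\|+Cr^{1/2}\|Z\|\big)+3r\|Z\|^2,
\]
which implies \eqref{J-op}.
\end{proof}

We now localize in the boson number. Let $\chi(t)=\cos(\pi t/2)\one(|t|\le1)$, and for $j\ge1$ let
\[
\chi_j=\chi(\sqrt\NN-j),\qquad \Pi_j=\one(|\sqrt\NN-j|\le2),\qquad r(j)=r_{j^2+1}.
\]
Then $\sum_j\chi_j^2=1$ and $\Pi_j\le\sum_{|i-j|\le2}\chi_i^2$. We write $A^\#$ for either $A$ or $A^*$.

\begin{lemma}\label{lm:window}
If $Z=\Pi_jZ$ and $r=r(j)$, then
\begin{gather}
\|(A_<^\#-A_r^\#)Z\|+\|(M-c_rX_{2r})Z\|\lesssim j^{-1/3}\|WZ\|,\label{W1}\\
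\|A_r^\#Z\|^2\lesssim\|c_rX_{2r}Z\|\,\|WZ\|.\label{W2}
\end{gather}
For all $Z\in\WW$,
\begin{equation}\label{Aless}
\|A_<^\#Z\|\lesssim\|MZ\|^{1/2}\|WZ\|^{1/2}+\|\NN^{-1/12}WZ\|.
\end{equation}
\end{lemma}

\begin{proof}
On the range of $\Pi_j$ we have $\NN\approx j^2$. We apply Lemma~\ref{lm:A}(d) with $e_\alpha=e_\alpha(j^2+1)$. For $|\alpha|\lesssim j^2\log(j+1)$ this weight is comparable to $\min\{\omega_\alpha,j^2\}$.

By \eqref{slow-r}, the difference $A_<^\#-A_r^\#$ involves, on each sector, a set $S$ of $O(j\log(j+1))$ modes with $e_\alpha\approx j^2$. Its contribution to the squared norm is therefore
\[
\lesssim|S|\sprod Z{WZ}\lesssim j^{-1}\log(j+1)\|WZ\|^2.
\]
In $M-c_rX_{2r}$ the variation of $c_{r_\NN}$ costs $O(j)$, and $c_r(X_{2r}-Q_{2r})=O(\log^2(j+1))$. The term $c_r(Q_{2\Lambda}-Q_{2r})$ vanishes if $r=\Lambda$. Otherwise $r\gtrsim j^2$, and it is $O(j\log(j+1))$ by Lemma~\ref{lm:field}. Since $W\gtrsim j^2$, this proves \eqref{W1}.

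Inequality \eqref{W2} follows from Lemma~\ref{lm:A}(d), because $r\lesssim j^2\log r$ and
\[
\sum_{|\alpha|\le r}e_\alpha^{-1}\lesssim\log r+r/j^2\lesssim c_r.
\]

From \eqref{W1}, \eqref{W2} and Lemma~\ref{lm:field} we get $\|A_<^\#P_nZ\|+\|MP_nZ\|\lesssim\log n\,\|WP_nZ\|$. Hence, for any function $h$ of $\NN$,
\begin{equation}\label{comm}
\|[A_<^\#,h]Z\|+\|[M,h]Z\|\lesssim\|h'(\NN)\log\NN\ WZ\|,\qquad h'(n):=\max_{|n'-n|\le2}|h(n')-h(n)|.
\end{equation}
For $h=\chi_j$ and $h=\chi_j^2$ we have $h'\lesssim j^{-1}\Pi_j$. Applying \eqref{W1} and \eqref{W2} to $\chi_j^2Z$, we obtain
\[
\|A_<^\#\chi_j^2Z\|^2\lesssim\|\chi_j^2MZ\|\,\|\chi_j^2WZ\|+j^{-1/3}\|\Pi_jWZ\|^2.
\]
Summation over $j$ gives \eqref{Aless}.
\end{proof}

\begin{proposition}\label{pr:reg}
The operator $\Hreg$ is self-adjoint on $\DD$, and
\[
\|\Phi\|_\DD\lesssim\|\Hreg\Phi\|+\|\Phi\|,\qquad \Hreg\ge\tfrac1{16}K-C .
\]
\end{proposition}

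\begin{proof}
Let $Z=\Pi_jZ\in D(K)$ and $r=r(j)$. By \eqref{W2},
\[
\|KZ\|\le\|J_rZ\|+\|c_rX_{2r}Z\|+C\|c_rX_{2r}Z\|^{1/2}\|KZ\|^{1/2}.
\]
In view of \eqref{J-op}, this implies
\[
\|KZ\|+\|c_rX_{2r}Z\|\lesssim\|J_rZ\|+j\log(j+1)\|Z\|.
\]
With \eqref{W1} we obtain $\|Z\|_\DD\lesssim\|\Hreg Z\|+j^{-1/3}\|KZ\|$. For large $j$ the last term can be absorbed.

Now let $\Phi\in\HH$ be any vector for which the formal series $\Hreg\Phi$ belongs to $\HH$. By Lemmas~\ref{lm:field} and~\ref{lm:A}(a), $A_<^\#P_n$ and $MP_n$ are $O(n^2)$. Therefore $\chi_j\Phi\in D(K)$, and
\[
y_j:=\|\chi_j\Phi\|_\DD\lesssim\|\Hreg\Phi\|+j^4\|\Phi\|.
\]
For large $j$, the first paragraph and \eqref{comm} give
\[
y_j\lesssim\|\chi_j\Hreg\Phi\|+j^{-1/2}\sum_{|i-j|\le2}y_i .
\]
We multiply by $(1+\tau j)^{-5}$, take the $\ell^2$-norm over $j\ge j_0$ with $j_0$ so large that the last term is absorbed, and let $\tau\to0$. The result is $\sum_jy_j^2\lesssim\|\Hreg\Phi\|^2+\|\Phi\|^2$. By \eqref{comm}, $\Phi\in\DD$ and the asserted norm bound holds.

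We have shown that the domain of the adjoint of $\Hreg|_{\Hfin}$ is contained in $\DD$. By \eqref{Aless} and the density of $\Hfin$, $\Hreg$ is symmetric on $\DD$. Hence it is self-adjoint there.

Finally, by \eqref{W1} and \eqref{comm}, the symmetric operator $R_0=\Hreg-\sum_j\chi_jJ_{r(j)}\chi_j$ satisfies $\|R_0Z\|\lesssim\|\NN^{-1/6}WZ\|$. It is thus infinitesimally $K$-bounded, and hence infinitesimally form bounded. By \eqref{J-form}, $\sum_j\chi_jJ_{r(j)}\chi_j\ge K/8-C\NN^{2/3}$. This proves the lower bound.
\end{proof}

\section{Cancellation of the divergences}\label{sec:T}

All divergent terms of \eqref{factor} are contained in $T$. We show that they cancel, and that what remains is smaller than $K$.

\begin{proposition}\label{pr:T}
For all $Z\in\Hfin$ and $L\le\Lambda<\infty$,
\begin{equation}\label{Tbound}
\|TZ\|\lesssim\|(\log\NN)^{-1/16}\NN^{3/4}K^{1/4}Z\|,
\end{equation}
and $TZ$ has a limit as $\Lambda\to\infty$.
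\end{proposition}

\begin{proof}
Let $E\ge n$ be an integer, and let $Z$ be a normalized vector with $\NN=n$ and $H_0\le E$. With $\nu=n+\log E$ we will prove that
\begin{equation}\label{adm}
\|TZ\|\lesssim\nu\,(E/\rho_n)^{1/16}+n^{1/2}\log^2E .
\end{equation}
The right side is $\lesssim(\log n)^{-1/16}n^{7/8}E^{1/8}$. A general vector in the sector $n$ can be split into dyadic energy shells with $E=2^in$, $i\ge0$, and summing a geometric series then gives \eqref{Tbound}.

We call a term \emph{admissible} if its norm is bounded by the right side of \eqref{adm}. Note that $\log\rho_n\lesssim\log E$. We call a boson or fermion mode \emph{high} if its momentum exceeds $E$ in absolute value. All high modes are empty in $Z$. Twice or more we use the following remark.

\smallskip
(O) \emph{Suppose that the mode $i$ is occupied in $Z_i$ for each $i\in I$, and that at most two modes of $I$ are occupied in any component of any $Z_i$. Then $\|\sum_iZ_i\|^2\le2\sum_i\|Z_i\|^2$.}
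\smallskip

\noindent This holds because each basis vector occurs in at most two of the $Z_i$.

By \eqref{Gamma}, $\|V_\Lambda^dZ\|\lesssim n^{1/2}\log E$, and by \eqref{slow-r}, $(M-c_{r_n}Q_{2\Lambda})Z=O(1)$. It remains to estimate, for $n'\in\{n-2,n,n+2\}$, $r=r_n$ and $r'=r_{n'}$, the vector
\[
P_{n'}\big((c_\Lambda-c_r)Q_{2\Lambda}+\EE_\Lambda-A_{r',\Lambda}K^{-1}A^*_{r,\Lambda}\big)Z .
\]
If $\Lambda\le\max\{\rho_n,\rho_{n'}\}$, then the last term vanishes, the first is $O(1)$, and $\EE_\Lambda\lesssim\log^2n$. We may therefore assume that $r=\rho_n$ and $r'=\rho_{n'}$. Let $r''=\max\{r,r'\}$. We sort the terms of
\[
A_{r',\Lambda}K^{-1}A^*_{r,\Lambda}Z=\sum_{\alpha,\alpha'}B_\alpha^*b_\alpha K^{-1}b^*_{\alpha'}B_{\alpha'}Z
\]
into four groups.

\emph{Step 1: $\alpha$ is not high.} Such terms exist only if $E>r'$. The terms with $|\alpha'|\le E$ contribute $O(\nu\log(2E/r'))$, by two applications of Lemma~\ref{lm:A}(c) with $s=1/2$. For the others let $Z'=K^{-1}A^*_{\max\{E,r\},\Lambda}Z$. Then $\|Z'\|^2\lesssim\nu/E$, and the fermions in $Z'$ that are not high have total energy $O(E)$. Lemma~\ref{lm:A}(b) with $e_\alpha=\omega_\alpha$ gives the bound $O(\nu\log(2E/r'))$ again. This is admissible.

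In all remaining terms $\alpha$ is high, so $b_\alpha$ must annihilate a fermion created by $b^*_{\alpha'}B_{\alpha'}$.

\emph{Step 2: one high fermion is created.} Then $\alpha=\alpha'$, and we obtain
\[
\sum_{\max\{E,r''\}<|\alpha|\le\Lambda}B_\alpha^*(K+\omega_\alpha)^{-1}B_\alpha^{\rm low}Z,
\]
where $B_\alpha^{\rm low}$ is the part of $B_\alpha$ with $|\beta|\le E$. Terms with $|\alpha|\le2E$ exist only if $r<2E$, and they contribute $O(\nu)$. If $|\alpha|>2E$, then $B_\alpha^{\rm low}$ involves $2E+1$ fields $\phi_k$, all with $|k|>|\alpha|/2>E$. For these $\|\phi_kZ\|^2=1/(2\mu_k)$, so $\|B^{\rm low}_\alpha Z\|^2\lesssim E/\omega_\alpha$ by Lemma~\ref{lm:A}(a). These terms contribute at most a constant times
\[
\sum_{|\alpha|>2E}(n+\log|\alpha|)^{1/2}E^{1/2}\omega_\alpha^{-3/2}\lesssim\nu^{1/2}.
\]
Both contributions are admissible.

\emph{Step 3: a high pair is created and one of its members survives.} If two high fermions are created, this is done by a term $v_{\gamma\delta}b_\gamma^*b_\delta^*$ with $\gamma=(p,+)$ and $\delta=(q,-)$. One of $\gamma,\delta$ equals $\alpha$. Let $\beta$ be the other one. Here we collect the terms in which $B_\alpha^*$ does not annihilate $\beta$. For given $\beta$, the boson momentum $k=p-q$ determines $\alpha=\alpha(k)$. The sum is $\sum_\beta b_\beta^*Z_\beta$ with
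\[
Z_\beta=\sum_k\theta_kB_k'(K+\omega_\beta+\omega_{\alpha(k)})^{-1}\phi_kZ,
\]
where $|\theta_k|\le|g|$ and $B'_k$ is a partial sum of $B^*_{\alpha(k)}$. Let $t=|\beta|>E$. The resolvent is $O(1/(t+|k|))$, and $B_k'$ is $O((n+\log(t+|k|))^{1/2})$ on the relevant sectors.

The terms with $|k|\le E$ contribute $O((n+\log t)^{1/2}E^{1/2}/t)$, because
\[
\sum_{|k|\le E}\|\phi_kZ\|\lesssim\sum_{|k|\le E}\mu_k^{-1/2}(\|a_kZ\|+1)\lesssim\|H_b^{1/2}Z\|+E^{1/2}\lesssim E^{1/2}.
\]
For $|k|>E$ we have $\phi_kZ=(2\mu_k)^{-1/2}a_{-k}^*Z$. At most two monomials of $B_k'$ annihilate this boson, and their total contribution is
\[
\lesssim\sum_k\frac1{\mu_k(t+|k|)}\lesssim\frac{\log t}t .
\]
In all other terms the mode $-k$ remains occupied, and at most two high bosons are present. By (O), the squared norm of their sum is
\[
\lesssim\sum_k\frac{n+\log(t+|k|)}{\mu_k(t+|k|)^2}\lesssim\frac{(n+\log t)\log t}{t^2}.
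\]
Altogether $\|Z_\beta\|^2\lesssim(n+\log t)(E+\log^2t)/t^2$. At most two high fermions are present in $b_\beta^*Z_\beta$. Hence (O) gives $\|\sum_\beta b_\beta^*Z_\beta\|^2\lesssim\nu$, which is admissible.

\emph{Step 4: a high pair is created and annihilated.} These terms add up to $\sum_k\phi_k^*f_k(K)\phi_kZ$, where $f_k$ is the sum $F_k$ of \eqref{Fk}, restricted to
\[
\min\{|p|,|q|\}>E\quad\text{and}\quad\max\{|p|,|q|\}>r''.
\]
We compare these sums with the counterterms. Let $z\ge0$ and let $\sigma\ge\max\{2|k|,1\}$ be an integer. For $|p|>\sigma$ and $q=p-k$, \eqref{Gamma} gives
\[
\frac{|\Gamma_{(p,+),(q,-)}|^2}{z+\omega_p+\omega_q}=\frac1{2\omega_p}+O\Big(\frac{z+|k|+1}{p^2}\Big).
\]
The constraint $|q|\le\Lambda$ removes at most $|k|$ of these terms, each of size $O(1/\sigma)$. Hence
\begin{equation}\label{tail}
\text{the terms of $F_k(z)$ with $|p|>\sigma$ sum to }\ c_\Lambda-c_{\min\{\sigma,\Lambda\}}+O\Big(\frac{z+|k|+1}{\sigma}\Big).
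\end{equation}
For $0\le z\lesssim E+|k|$ we claim that
\begin{gather}
|F_k(z)-c_\Lambda|\lesssim\log(E+|k|),\label{L1}\\
0\le F_k(z)-f_k(z)\lesssim\min\{\log E,\ (E+r)/\mu_k\},\label{L2}\\
|f_k(z)-c_\Lambda+c_r|\lesssim(E/r)^{1/16}+1/n\qquad\text{if }|k|\le E.\label{L3}
\end{gather}
Inequality \eqref{L1} follows from \eqref{tail} with $\sigma=2(E+|k|)$. For \eqref{L2}, note that each omitted term has $|p|$ or $|q|$ at most $\max\{E,r''\}$, and that $\omega_p+\omega_q\gtrsim\mu_k$.

For \eqref{L3} take $\sigma=\max\{r'',2E\}$. All terms of $F_k$ with $|p|>\sigma$ occur in $f_k$. There are only $O(E)$ further terms in $f_k$, each of size $O(1/\sigma)$. By \eqref{tail}, the left side of \eqref{L3} is thus $O(E/\sigma+\log(\sigma/r))$. Since $\log(r''/r)\lesssim1/n$, this proves \eqref{L3}.

We now write $\big((c_\Lambda-c_r)Q_{2\Lambda}+\EE_\Lambda-\sum_k\phi_k^*f_k(K)\phi_k\big)Z$ as a sum over $|k|\le2\Lambda$. The part with $|k|\le E$ equals
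\[
\sum_k\phi_k^*\big(c_\Lambda-c_r-f_k(K)\big)\phi_kZ+\sum_k\frac{F_k(\mu_k)-c_\Lambda+c_r}{2\mu_k}\,Z .
\]
We have $K\lesssim E$ on $\phi_kZ$. By \eqref{L3}, Cauchy--Schwarz and $\|X_EP_n\|\lesssim\nu$, the first sum is $O(\nu(E/r)^{1/16}+\nu/n)$. By \eqref{L1}, the second one is $O(\log^2E)$. The part with $|k|>E$ equals
\[
\sum_k\frac{a_k^*a_{-k}^*}{2\mu_k}\big(c_\Lambda-c_r-f_k(K+\mu_k)\big)Z+\sum_k\frac{F_k(\mu_k)-f_k(K+\mu_k)}{2\mu_k}\,Z .
\]
By \eqref{L1}, \eqref{L2} and (O), the first sum has squared norm $\lesssim\sum_k\mu_k^{-2}\log^2|k|\lesssim1$. Since $0\le F_k(\mu_k)-F_k(z+\mu_k)\lesssim z/\mu_k$, \eqref{L2} shows that the second one is $O(\log^2E)$. This completes the proof of \eqref{adm}.

It remains to let $\Lambda\to\infty$ with $Z$ fixed. The vectors $V_\Lambda^dZ$ and $(M-c_{r_n}Q_{2\Lambda})Z$ converge, and so do the terms of Step 1, by Lemma~\ref{lm:A}(c). In Steps 2, 3 and 4 the series were bounded by convergent majorants independent of $\Lambda$. Their individual terms converge, since by \eqref{tail} the differences $F_k(z)-c_\Lambda$ and $f_k(z)-c_\Lambda$ do. The claim follows by dominated convergence.
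\end{proof}

For $\Lambda=\infty$ we define $T$ as this limit. For all $\Lambda\le\infty$, $T$ extends by \eqref{Tbound} to a symmetric operator on $D(\NN^{3/4}K^{1/4})$.

\section{The norm-resolvent limit and its domain}\label{sec:limit}

Let $Y=A_<+A_<^*+M+T$. This operator is symmetric on $\WW\cap D(\NN^{3/4}K^{1/4})$, where $\Hfin$ is dense. By Lemma~\ref{lm:G}(c), that space contains $(1-G)^{-1}\DD$. For $\Lambda=\infty$ we define
\begin{equation}\label{defH}
H=(1-G)^*K(1-G)+Y-1\qquad\text{on}\qquad D(H)=(1-G)^{-1}\DD .
\end{equation}
For $\Lambda<\infty$ we have $\DD=D(H_0)$, and $KG$ is bounded. By \eqref{factor}, the right side of \eqref{defH} is then $H_\Lambda$ with domain $D(H_0)$. Where two cutoffs are compared, an index $\Lambda$ marks the finite one.

\begin{theorem}\label{thm:limit}
The operators $H$ and $H_\Lambda$, $\Lambda\ge L$, are self-adjoint and bounded below, and $H_\Lambda\to H$ in the norm-resolvent sense as $\Lambda\to\infty$. Moreover, $(1-G)D(|H|^{1/2})\subset D(K^{1/2})$.
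\end{theorem}

\begin{proof}
We treat all $\Lambda\le\infty$ together. On $\DD$ we define a symmetric operator $R$ by
\[
H+1=(1-G)^*(\Hreg+R)(1-G).
\]
With $\Psi=(1-G)^{-1}\Phi=\Phi+G\Psi$ and $U=A_<+A_<^*+M$ we have
\[
(1-G^*)R\Phi=G^*U\Phi+UG\Psi+TG\Psi+T\Phi .
\]
For every $\eps>0$, each of the four terms is bounded by $\eps\|\Phi\|_\DD+C_\eps\|\Phi\|$. For the first one this holds because $U:\WW\to\HH$ is bounded by \eqref{Aless}, because $\|G^*\one(\NN\ge n)\|\to0$, and because $U$ is bounded on each sector. For the next two it follows from Lemma~\ref{lm:G}(c) and \eqref{Tbound}, and for the last one from \eqref{Tbound}.

By Proposition~\ref{pr:reg} and Kato--Rellich, $\Hreg+R$ is self-adjoint on $\DD$ and bounded below. It has the core $\Hfin$ and the same form domain as $\Hreg$, which is contained in $D(K^{1/2})$. Since $1-G$ is bounded with a bounded inverse, all assertions except for the convergence follow. We also obtain, uniformly in $\Lambda\le\infty$,
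\begin{equation}\label{compact}
\|K^{1/4}\Psi\|\lesssim\|(1-G)\Psi\|_\DD\lesssim\|H_\Lambda\Psi\|+\|\Psi\|.
\end{equation}

To prove convergence, let $\Phi\in\Hfin$, $\Psi=(1-G)^{-1}\Phi$ and $\Psi_\Lambda=(1-G_\Lambda)^{-1}\Phi$. By Lemma~\ref{lm:A}(c), for $s\in\{0,1/4\}$,
\[
\|K^s(G-G_\Lambda)P_n\|^2\lesssim(n+\log t)\,t^{2s-1},\qquad t=\max\{\rho_n,\Lambda\}.
\]
Hence $G_\Lambda\to G$ in the operator norm on $\HH$ and on $D(\NN^3)$. By Lemma~\ref{lm:G}(b), $\Psi_\Lambda\to\Psi$ in $D(\NN^3)$. The equation $\Psi_\Lambda=\Phi+G_\Lambda\Psi_\Lambda$ then shows that $\Psi_\Lambda\to\Psi$ in $D(\NN^2K^{1/4})$ as well.

The operators $Y_\Lambda$ are uniformly bounded from $D(\NN^2K^{1/4})$ to $\HH$, and they converge to $Y$ on $\Hfin$. Therefore
\[
(H_\Lambda+1)\Psi_\Lambda=(1-G_\Lambda^*)K\Phi+Y_\Lambda\Psi_\Lambda\to(H+1)\Psi .
\]
The vectors $\Psi$ form a core of $H$, so $(H_\Lambda\pm i)^{-1}\to(H\pm i)^{-1}$ strongly.

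Let $\Delta_\Lambda=(H_\Lambda-i)^{-1}-(H-i)^{-1}$ and $\Pi=\one(K\le t)$, which has finite rank. By \eqref{compact}, $\|(1-\Pi)\Delta_\Lambda\|\lesssim t^{-1/4}$, while $\|\Pi\Delta_\Lambda\|=\|\Delta_\Lambda^*\Pi\|\to0$. Hence $\|\Delta_\Lambda\|\to0$.
\end{proof}

From now on all operators without an index refer to $\Lambda=\infty$.

\begin{theorem}\label{thm:domain}
A vector $\Psi\in\HH$ belongs to $D(H)$ if and only if
\[
\text{\rm(i)}\quad(H_0+A^*)\Psi\in\HH\qquad\text{and}\qquad\text{\rm(ii)}\quad\log(N+2)\,Q\Psi\in\HH .
\]
In this case
\begin{equation}\label{action}
\sprod Z{H\Psi}=\lim_{\Lambda\to\infty}\sprod{H_\Lambda Z}\Psi\qquad\text{for all }Z\in\Hfin .
\end{equation}
There are vectors that satisfy {\rm(i)} but not {\rm(ii)}.
\end{theorem}

\begin{proof}
By \eqref{slow-r}, $M-c_{\rho_\NN}Q$ is bounded, and $c_{\rho_n}$ is comparable to $\log n$. Hence (ii) is equivalent to $M\Psi\in\HH$. For every $\Psi\in\HH$ we have the identity of formal series
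\begin{equation}\label{ibc}
K(1-G)\Psi=(K+A^*)\Psi-A_<^*\Psi .
\end{equation}
If $\Psi\in D(H)$, then $\Psi\in\WW$, and so $A_<^*\Psi\in\HH$ by \eqref{Aless}. This gives (i) and (ii).

Conversely, assume (i) and (ii), and let $\Xi=(K+A^*)\Psi$. It suffices to show that $\Psi\in D(W)$. Then $\Psi\in\WW$, and \eqref{ibc}, \eqref{Aless} and Lemma~\ref{lm:G}(c) give $(1-G)\Psi\in\DD$.

Let $h=(1+\tau\NN)^{-3}$ with $\tau>0$. The weight $w=hW$ is bounded and slowly varying. From $\Psi=K^{-1}(\Xi-A_<^*\Psi)+G\Psi$ and Lemma~\ref{lm:G}(b) we get
\[
\|w\Psi\|\lesssim\|\Xi\|+\|hA_<^*\Psi\| .
\]
We apply \eqref{Aless} to $h\Psi$ and use \eqref{comm}, where $h'\lesssim h/\NN$. This gives
\[
\|hA_<^*\Psi\|\lesssim\big(\|M\Psi\|+\|\NN^{-1/2}w\Psi\|\big)^{1/2}\|w\Psi\|^{1/2}+\|\NN^{-1/12}w\Psi\|.
\]
Since $W$ is bounded on each sector, the right side is at most $\eps\|w\Psi\|+C_\eps(\|M\Psi\|+\|\Psi\|)$, uniformly in $\tau$. Hence $\|w\Psi\|$ stays bounded as $\tau\to0$, and $\Psi\in D(W)$.

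To prove \eqref{action}, let $\Phi=(1-G)\Psi$. For large $\Lambda$ the vector $K(1-G_\Lambda)Z\in\Hfin$ contains no fermion with $|\alpha|>\Lambda$, so $G_\Lambda^*$ and $G^*$ agree on it. By \eqref{factor},
\[
\sprod{(H_\Lambda+1)Z}\Psi=\sprod{(1-G_\Lambda)Z}{K\Phi}+\sprod{Y_\Lambda Z}\Psi .
\]
This converges to $\sprod{(1-G)Z}{K\Phi}+\sprod Z{Y\Psi}=\sprod Z{(H+1)\Psi}$.

Finally, suppose that (i) implied (ii). On their maximal domains, $K+A^*$ and $M$ are closed. The closed graph theorem would therefore give
\[
\|M\Psi\|\lesssim\|(K+A^*)\Psi\|+\|\Psi\|\qquad\text{for all }\Psi\in D(H).
\]
Let $\Phi_n$ be the normalized state of $n-2$ bosons with momentum zero, and let $\Psi_n=(1-G)^{-1}\Phi_n$. Then $\|K\Phi_n\|+\|W\Psi_n\|\lesssim n$. By \eqref{ibc} and \eqref{Aless}, $\|M\Psi_n\|\lesssim n+n^{1/2}\|M\Psi_n\|^{1/2}$. It follows that $\|\Psi_n\|_\WW\lesssim n$, and hence $\|M\Phi_n\|\lesssim n$. But $\sprod{\Phi_n}{M\Phi_n}=c_{\rho_n}(n-2)/m$ grows like $n\log n$, a contradiction.
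\end{proof}

\noindent\emph{Remark:} By (ii), $Q$ is infinitesimally $H$-bounded. Hence Theorem~\ref{thm:domain} also describes the domain of $H+\sigma Q$, for every finite mass renormalization $\sigma\in\mathbb R$.

\section{Regularity of domain vectors}\label{sec:regularity}

We now determine how much kinetic energy the vectors in the form domain have. Since $D(H)\subset D(|H|^{1/2})$, the result applies in particular to all eigenvectors of $H$.

\begin{theorem}\label{thm:regularity}
Let $\Psi\in D(|H|^{1/2})$. Then $\Psi\in D(H_0^s)$ for all $s<1/2$. If $\Psi\neq0$, then
\[
\liminf_{t\to\infty}\,t\,\|\one(H_b>t)\Psi\|^2>0\qquad\text{and}\qquad\liminf_{t\to\infty}\,t\,\|\one(H_f>t)\Psi\|^2>0 .
\]
In particular, $\Psi$ then belongs neither to $D(H_b^{1/2})$ nor to $D(H_f^{1/2})$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:limit}, $\Phi=(1-G)\Psi\in D(K^{1/2})$. Lemma~\ref{lm:G}(b) gives $\Psi\in D(\NN^{1/2})$, and Lemma~\ref{lm:G}(a) gives $\|K^sGP_n\|\lesssim n^s$. Hence $\Psi=\Phi+G\Psi\in D(K^s)$ for $s<1/2$.

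Now let $\Psi\ne0$, and choose $E$ such that $Z=\one(H_0\le E)\Psi\neq0$. In the rest of the proof constants may depend on $E$ and $\Psi$. For large integers $t$ we define
\[
Z_t=\sum_{t<p\le2t}\ \sum_{3t<q\le4t}x_{pq}\,a^*_{q-p}b^*_{(p,+)}b^*_{(q,-)}Z,\qquad x_{pq}=\frac{g\,\Gamma_{(p,+),(q,-)}}{\sqrt{2\mu_{q-p}}} .
\]
The summands are orthogonal, and $\sigma_t=\sum|x_{pq}|^2$ is comparable to $t$ by \eqref{Gamma}. Thus $\|K^sZ_t\|\lesssim t^{s+1/2}$ for $0\le s\le1$. By the definition of $G$,
\begin{equation}\label{test}
\sprod{KZ_t}\Psi=\sprod{KZ_t}\Phi-\sprod{A_>Z_t}\Psi .
\end{equation}
The first term on the right is bounded by $\|K^{1/2}Z_t\|\,\|\one(H_0>t)K^{1/2}\Phi\|=o(t)$.

The number of bosons in $Z_t$ is bounded independently of $t$, so the relevant thresholds $\rho_n$ are smaller than $t$. Each of the three particles added to $Z$ has energy above $t$. A monomial of $A_>$ can lower the energy to $t$ or below only by annihilating all three, and so
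\[
\one(H_0\le t)A_>Z_t=\sigma_tZ .
\]
By Lemma~\ref{lm:A}(c) with $s=1/2$, $\|A_>Z_t\|\lesssim\log t\,\|K^{1/2}Z_t\|\lesssim t\log t$. Since $\Psi\in D(K^{1/4})$, we conclude that
\[
\sprod{A_>Z_t}\Psi=\sigma_t\|Z\|^2+O(t^{3/4}\log t).
\]
Equation \eqref{test} now gives $|\sprod{KZ_t}\Psi|\gtrsim t$. The vector $KZ_t$ has norm $O(t^{3/2})$, and it lies in the ranges of both $\one(H_b>t)$ and $\one(H_f>t)$. This proves the two lower bounds.

If $\Psi$ were in $D(H_b^{1/2})$, then $t\|\one(H_b>t)\Psi\|^2$ would tend to zero. The same holds for $H_f$.
\end{proof}

\appendix

\section{Creation and annihilation operators}\label{app}

The constants in this appendix depend only on $g$ and the masses. The fields $\phi_k$ commute with each other and with all fermion operators. In inequalities that involve no other boson operators they may therefore be treated as numbers.

\begin{lemma}\label{lm:field}
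For $0\le r<\infty$ and $r\le s\le\infty$,
\begin{gather*}
\|Q_sP_n\|\lesssim n,\qquad\|(Q_s-Q_r)P_n\|\lesssim n(1+r)^{-1/2},\qquad\|[K,X_r]P_n\|\lesssim n(1+r)^{1/2},\\
0\le X_r-Q_r\lesssim\log(2+r),\qquad\|X_rP_n\|\lesssim n+\log(2+r).
\end{gather*}
\end{lemma}

\begin{proof}
We have
\begin{gather*}
Q_r=\sum_{|k|\le r}\frac{2a_k^*a_k+a_k^*a_{-k}^*+a_ka_{-k}}{2\mu_k},\qquad X_r-Q_r=\sum_{|k|\le r}\frac1{2\mu_k},\\
[K,X_r]=\sum_{|k|\le r}(a_k^*a_{-k}^*-a_ka_{-k}).
\end{gather*}
It remains to use the standard bound $\|\sum_kx_ka_ka_{-k}P_n\|\le n\|x\|_{\ell^2}$ and its adjoint.
\end{proof}

\begin{lemma}\label{lm:A}
Let $S$ be a set of fermion modes and $e_\alpha>0$. Put $d\Gamma(e)=\sum_{\alpha\in S}e_\alpha b_\alpha^*b_\alpha$ and $\nu_\alpha=n+\log(2+|\alpha|)$.
\begin{itemize}
\item[(a)] If $B$ is $B_\alpha$ or a partial sum of it, with coefficients $v_\beta$, then
\[
\|B^\#Z\|^2\le\sum_\beta\|v_\beta Z\|^2\le g^2\sprod Z{X_{2|\alpha|}Z}.
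\]
In particular $\|B^\#P_n\|^2\lesssim\nu_\alpha$.
\item[(b)] $\|P_nA_SZ\|^2\lesssim\big(\sum_{\alpha\in S}\nu_\alpha/e_\alpha\big)\sprod Z{d\Gamma(e)Z}$.
\item[(c)] $\|K^{s-1}A_S^*P_n\|^2\lesssim\sum_{\alpha\in S}\nu_\alpha\omega_\alpha^{2s-2}$ for $0\le s\le1/2$.
\item[(d)] If $S\subset\{|\alpha|\le r\}$, then
\[
\|A_S^\#Z\|^2\lesssim\Big(\sum_{\alpha\in S}e_\alpha^{-1}\Big)\sprod Z{X_{2r}\,d\Gamma(e)Z}+|S|\,\sprod Z{X_{2r}Z}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
The anticommutation relations give $B^*B+BB^*=\sum_\beta v_\beta^*v_\beta$. This and \eqref{Gamma} prove (a).

Part (b) follows from $\|P_nA_SZ\|\le\sum_\alpha\|B_\alpha P_n\|\,\|b_\alpha Z\|$ and Cauchy--Schwarz. With $e_\alpha=\omega_\alpha^{2-2s}$ we have $d\Gamma(e)\le K^{2-2s}$, so (c) follows from (b) by taking adjoints.

For $A_S$, part (d) follows from $\|A_SZ\|\le|g|\sum_\alpha\|X_{2r}^{1/2}b_\alpha Z\|$ and Cauchy--Schwarz. For $A_S^*$, write $A_S^*=\sum x_{\alpha\beta}\psi_\alpha^*\psi_\beta$. The matrix $x$ satisfies $\|x\|_{\rm HS}^2\le g^2|S|X_{2r}$, and
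\[
[A_S,A_S^*]=\sum_{\alpha,\beta}[x^*,x]_{\alpha\beta}\psi_\alpha^*\psi_\beta .
\]
The norm of this operator is at most the trace norm of $[x^*,x]$, hence at most $2\|x\|_{\rm HS}^2$. Thus $\|A_S^*Z\|^2\le\|A_SZ\|^2+2g^2|S|\sprod Z{X_{2r}Z}$.
\end{proof}

The last lemma rests on the inequality for one-particle density matrices that was used in \cite{BBHS}.

\begin{lemma}\label{lm:dirac}
Let $e_\alpha>0$. With all sums over modes of momentum at most $r$,
\[
\sum_\alpha e_\alpha b_\alpha^*b_\alpha+A_r+A_r^*\ge-\sum_{\alpha\neq\beta}\frac{v_{\alpha\beta}^*v_{\alpha\beta}}{2(e_\alpha+e_\beta)} .
\]
\end{lemma}

\begin{proof}
We fix the values of the fields and a state of the fermions. The matrix $\gamma_{\beta\alpha}=\langle\psi_\alpha^*\psi_\beta\rangle$ satisfies $0\le\gamma\le1$. For $\alpha=(p,+)$ we have $\langle b_\alpha^*b_\alpha\rangle=\gamma_{\alpha\alpha}\ge(\gamma^2)_{\alpha\alpha}$, and for $\alpha=(p,-)$ the same holds with $1-\gamma$ in place of $\gamma$. In both cases $\langle b_\alpha^*b_\alpha\rangle\ge\sum_{\beta\ne\alpha}|\gamma_{\alpha\beta}|^2$. Since $A_r+A_r^*=\sum_{\alpha\ne\beta}v_{\alpha\beta}\psi_\alpha^*\psi_\beta$, the expectation of the left side is at least
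\[
\sum_{\alpha\ne\beta}\Big(\tfrac12(e_\alpha+e_\beta)|\gamma_{\alpha\beta}|^2-|v_{\alpha\beta}|\,|\gamma_{\alpha\beta}|\Big).
\]
Minimizing each term over $|\gamma_{\alpha\beta}|$ proves the lemma.
\end{proof}

\end{document}
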